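\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\x}{\bm{x}}
\newcommand{\T}{\langle T_{ll}\rangle}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\cal N}}
\newcommand{\Il}{\int_{\lambda_-}^{\lambda_+}}

\title{\bf Conformally invariant averaged null energy condition for arbitrary boundary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We determine what the absence of bulk shortcuts near an achronal boundary light ray implies for the holographic stress-energy tensor, for any boundary metric in any dimension $d\ge3$. The conformally invariant averaged null energy condition (CANEC) of Iizuka, Ishibashi and Maeda holds on every ray that meets two explicit focusing conditions. Near any other achronal ray there is no shortcut, whatever the stress-energy tensor. In particular, boundary curvature never causes a time advance at lower order than the stress-energy tensor does. The CANEC is strict unless the light cone refocuses exactly and without shear, and in odd dimensions equality forces the null energy to vanish pointwise. For every $d\ge4$ we give exact vacuum bulks with no shortcuts in which one focusing condition fails and the weighted null energy is arbitrarily negative.

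\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

In the AdS/CFT duality \cite{Maldacena}, a signal between two boundary events can travel along the boundary or through the bulk. The field theory is causal only if the bulk route is never faster. Gao and Wald \cite{GaoWald} derived this no-bulk-shortcut property from energy and regularity conditions in the bulk. It can also be taken as a postulate. It then implies positivity of mass \cite{PSW} and, as Kelly and Wall showed \cite{KellyWall}, the averaged null energy condition (ANEC) on a flat boundary.

The ANEC is not conformally invariant, and it can fail in curved spacetime \cite{UrbanOlum,IMM}. Iizuka, Ishibashi and Maeda \cite{IIM1} found a conformally invariant replacement, the CANEC,
\begin{equation}
\label{oldCANEC}
\Il \eta^d\,\langle T_{\mu\nu}\rangle\, l^\mu l^\nu\, d\lambda\ge0 .
\end{equation}
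The integral runs over an achronal null geodesic between two conjugate points, and $\eta$ is the Jacobi field that vanishes at both. They derived it for static, rotationally symmetric boundaries with $d=3$ and $d=5$. They later treated $d=2$ and spherically symmetric boundaries with $d=4$, where the anomaly modifies the right-hand side, and left the conformal invariance of the $d=4$ bound open \cite{IIM2}. The method was applied to evaporating black holes in \cite{IM}. Rosso \cite{Rosso1,Rosso2} proved the vacuum-subtracted inequality for general conformal field theories on the conformally flat spacetimes $\mathbb R\times S^{d-1}$ and AdS$_2\times S^{d-2}$.

These results rely on symmetry. A bulk ray at depth $\epsilon$ feels the stress-energy tensor at order $\epsilon^d$, but it feels the boundary curvature at lower orders, and in \cite{IIM1,IIM2} the lower-order terms were cancelled by explicit calculation. Two questions remain.

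\begin{itemize}
\item[(i)] For which boundary metrics, and in which dimensions, does bulk causality imply the CANEC, and when is the bound attained?
\item[(ii)] Can the lower-order terms be negative, so that the boundary metric alone forces a shortcut? This was asked in \cite{IIM1} for the $O(\epsilon^4)$ term in $d=5$.
\end{itemize}

We address both for every $d\ge3$, assuming no symmetry. The answer to (ii) is no. Either the lower-order terms all vanish, in which case we call the ray \emph{critical}, or the first of them is positive and there is no shortcut near the ray. On a critical ray the CANEC is necessary for the absence of nearby shortcuts, and its strict form is sufficient (Theorem~\ref{thm:main}). Criticality is equivalent to two focusing conditions on the boundary metric (Theorem~\ref{thm:crit}), which are automatic between conjugate points in $d=3$. In even dimensions the bound contains an anomaly term, and we prove that the full inequality is conformally invariant. Equality on a single ray makes the whole light cone refocus (Theorem~\ref{thm:rigid}). Finally, the CANEC is false in every $d\ge4$ if criticality is dropped (Theorem~\ref{thm:counter}).

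Our method is to derive an elliptic inequality for the gap between the bulk light cones of the two endpoints. This idea comes from Galloway's maximum principle for null hypersurfaces \cite{Galloway}. Engelhardt and Fischetti \cite{EF} used a linearized inequality of the same kind for perturbations of pure AdS with fixed boundary. In our problem the cones touch at conformal infinity, where the operator is singular, and the CANEC integral takes the place of the normal derivative in Hopf's boundary lemma. A different rigidity problem, in which all bulk rays are assumed to refocus, is studied in \cite{PW}.

Sec.~\ref{sec:2} fixes the setting, and Sec.~\ref{sec:3} derives the elliptic inequality. Sec.~\ref{sec:4} contains the general theorems. In Sec.~\ref{sec:5} we compute the $O(\epsilon^4)$ term and discuss spherical universes. Sec.~\ref{sec:6} gives the counterexamples, and Sec.~\ref{sec:7} is a summary. The anomaly term for $d=4$ is evaluated in the Appendix.

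%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be an asymptotically locally AdS$_{d+1}$ spacetime of unit radius, with $d\ge3$. We assume the following.
\begin{enumerate}
\item The boundary $(\p M,g)$ is a smooth spacetime without closed causal curves.
\item Near $\p M$ the bulk solves the vacuum Einstein equations and has the Fefferman--Graham expansion (\ref{FG}) below.
\end{enumerate}
We use the curvature conventions of \cite{Wald}. A vector written as a subscript denotes contraction, so that $\T=\langle T_{\mu\nu}\rangle l^\mu l^\nu$.

\subsection{No-bulk-shortcut property}

Throughout, $\gamma:[\lambda_-,\lambda_+]\to\p M$ is a null geodesic from $p$ to $q$ which is achronal in $\p M$. Its affine tangent is $l$, and a dot denotes the derivative in $\lambda$. The \emph{no-bulk-shortcut property} says that the endpoints of such a segment are never joined by a timelike curve in $M\cup\p M$.

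We say that there is a \emph{shortcut along} $\gamma$ if every neighborhood of $\gamma$ in $M\cup\p M$ contains a timelike curve from $p$ to $q$. These are the shortcuts that a near-boundary analysis can detect.

\subsection{Boundary stress-energy tensor}

Write the bulk metric as $z^{-2}\hat g$, with
\begin{equation}
\label{FG}
\hat g=\bar g+z^d\left(g_{(d)}+h\ln z^2\right)+O(z^{d+1}),\qquad
\bar g=dz^2+g+\sum_{0<2j<d}z^{2j}g_{(2j)} .
\end{equation}
Only the term $dz^2$ has $z$-components, and the expansion may be differentiated. The tensors $g_{(2j)}$ with $2j<d$, and $h$, are local expressions in $g$, and $h=0$ for odd $d$ \cite{deHaro,FG}. Thus the truncated metric $\bar g$ is smooth, even in $z$, and fixed by the boundary metric.

Let $W$ be the Weyl tensor of $g$. The Schouten and Bach tensors are
\begin{align}
P_{\mu\nu}&=\frac1{d-2}\left(R_{\mu\nu}-\frac{R}{2(d-1)}g_{\mu\nu}\right),\nonumber\\
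B_{\mu\nu}&=\nabla^\rho(\nabla_\rho P_{\mu\nu}-\nabla_\mu P_{\rho\nu})+P^{\rho\sigma}W_{\rho\mu\sigma\nu}.
\end{align}
In terms of these,
\begin{equation}
\label{coeffs}
g_{(2)}=-P,\qquad g_{(4)}=\frac{P^2}4-\frac{B}{4(d-4)}\quad(d>4),\qquad h=\frac B8\quad(d=4).
\end{equation}
The stress-energy tensor is \cite{deHaro}
\begin{equation}
\label{stress}
\langle T_{\mu\nu}\rangle=\N_d\,g_{(d)\mu\nu}+X_{\mu\nu},\qquad \N_d=\frac{d}{16\pi G_{d+1}},
\end{equation}
where $X$ is local in $g$ and vanishes for odd $d$.

We extend $\hat g$ evenly to $z<0$. The extension is $C^2$, and $z=0$ is totally geodesic. A timelike curve in the extension can be folded back by $z\to|z|$, so no new shortcuts arise. At $z=0$,
\begin{equation}
\label{curv}
\hat R_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma},\qquad \hat R_{z\mu\nu\rho}=0,\qquad \hat R_{z\mu z\nu}=P_{\mu\nu}.
\end{equation}

\subsection{The weight function}

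Define $\eta$, up to scale, by
\begin{equation}
\label{eta}
\ddot\eta=-P_{ll}\,\eta,\qquad \eta(\lambda_-)=0,\qquad \dot\eta(\lambda_-)>0 .
\end{equation}
We call $\gamma$ \emph{focal} if $\eta(\lambda_+)=0$. The pole-to-pole rays of \cite{IIM1,IIM2} are focal. Let $e_A$, $A=1,\dots,d-2$, be parallel orthonormal vectors orthogonal to $l$. Let $n$ be null, with $n\cdot l=-1$ and $n\cdot e_A=0$.

\begin{lemma}
\label{lem:eta}
We have $\eta>0$ on $(\lambda_-,\lambda_+)$. If $\gamma$ is focal, then $W_{AlBl}=0$ along $\gamma$.
\end{lemma}

\begin{proof}
An achronal segment has no interior point conjugate to an endpoint \cite[Prop.~4.5.12]{HE}. Hence the index form $I(\xi)=\int(|\dot\xi|^2-R_{\xi l\xi l})\,d\lambda$ is non-negative on transverse fields vanishing at $\lambda_\pm$. Suppose $\eta(\lambda_1)=0$ with $\lambda_-<\lambda_1\le\lambda_+$. Let $\xi_A=\eta e_A$ up to $\lambda_1$ and $\xi_A=0$ afterwards. Since $R_{ll}=(d-2)P_{ll}$, Eq.~(\ref{eta}) gives $\sum_AI(\xi_A)=0$. Each $\xi_A$ therefore minimizes $I$ and is a smooth Jacobi field. This forces $\lambda_1=\lambda_+$ and $R_{AlBl}=P_{ll}\delta_{AB}$.
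\end{proof}

By (\ref{curv}), the lemma and its time reverse, no interior point of $\gamma$ is conjugate to $p$ or $q$ with respect to $\hat g$ either. On a focal segment the tidal matrix of $\hat g$ is $P_{ll}$ times the identity in all $d-1$ transverse directions.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Time delay in general boundary spacetimes}
\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General formulas}

Fix $\lambda_0\in(\lambda_-,\lambda_+)$ and set $\eta(\lambda_0)=1$. Take a spacelike hypersurface of $\p M$ through $\gamma(\lambda_0)$, with coordinates $(U,x^A)$ centered there. Choose it so that, at the origin, $\p_A=e_A$ and $\p_U$ is a unit vector orthogonal to the $e_A$ with $l\cdot\p_U=-1$. Let $\Sigma$ be its product with the $z$-axis, and write $y=(\x,z)\in\mathbb R^{d-1}$.

Since there are no conjugate points, the null geodesics of $\hat g$ that leave $p$ close to $\gamma$ meet $\Sigma$ in a graph $U=U_p(y)$. Those that arrive at $q$ meet it in a graph $U=U_q(y)$. Both functions are even in $z$. They are $C^2$, because the geodesic flow is $C^1$ and the tangent of a ray determines the gradient of the graph. Define the \emph{time delay}
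\begin{equation}
w(y)=U_p(y)-U_q(y).
\end{equation}
Let $\gamma_y$ be the pair of rays with label $y$, affinely parametrized over $[\lambda_-,\lambda_0]$ and $[\lambda_0,\lambda_+]$, with tangent $k$. A bar marks the same quantities computed with $\bar g$. In particular, $\bar w$ is smooth, even in $z$, and fixed by the boundary metric. All estimates below are for $z\ge0$ and small $|y|$.

\begin{lemma}
\label{lem:short}
We have $w(\x,0)\ge0$. There is a shortcut along $\gamma$ if and only if $w$ takes negative values arbitrarily close to $y=0$.
\end{lemma}

\begin{proof}
Draw short timelike boundary curves through $p$ and $q$. Let $u_p$ label the future light cones of the points of the first, and $u_q$ the past light cones of the points of the second. Normalize them so that $u_p=u_q=0$ and $du_p=du_q=-l_\mu dx^\mu$ on the interior of $\gamma$. In a thin tube around $\gamma$, $u_p$ is defined away from $q$ and $u_q$ is defined away from $p$. Their gradients are null, so both increase along future timelike curves.

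A timelike curve from $p$ to $q$ in the tube crosses $\Sigma$ once, at a point where $u_q<0<u_p$. There $U_p<U<U_q$, so $w<0$. Conversely, a point with $U_p<U<U_q$ lies on a ray from a point later than $p$ and on a ray to a point earlier than $q$. This gives a timelike curve from $p$ to $q$ near $\gamma$. If $z=0$ the curve can be taken in $\p M$, which achronality forbids.
\end{proof}

For the rest of this section $\gamma$ is focal. Both cones then have null second fundamental form $(\dot\eta/\eta)\delta_{ij}$ on $\gamma$, so $w$ vanishes at $y=0$ together with its first two derivatives. The depth $Z(\lambda)$ of $\gamma_y$ obeys
$\ddot Z=\frac12\p_z\hat g_{\mu\nu}k^\mu k^\nu=(-P_{ll}+O(|y|))Z$. Therefore
\begin{equation}
\label{depth}
Z(\lambda)=z\,\eta(\lambda)\,\bigl(1+O(|y|)\bigr).
\end{equation}

To compare $w$ with $\bar w$, put $\delta g=\hat g-\bar g$ and $g_t=\bar g+t\,\delta g$ for $0\le t\le1$. The energy $\frac12\int g_t(k,k)d\lambda$ of the null ray from $p$ with label $y$ is zero for all $t$. The ray is a geodesic, so the $t$-derivative of this identity is
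\begin{equation}
0=\frac12\int_{\lambda_-}^{\lambda_0}\delta g(k,k)\,d\lambda+g_t(k,\p_U)\,\p_tU_p .
\end{equation}
The ray to $q$ gives the same formula with the opposite sign of the endpoint term. Now use $g_t(k,\p_U)=-1+O(|y|)$ and (\ref{depth}), which holds for each $g_t$. We find
\begin{equation}
\label{expansion}
w=\bar w+\frac{z^d}2\Il\eta^d\left[g_{(d)ll}+h_{ll}\ln(z^2\eta^2)\right]d\lambda+o(|y|^d).
\end{equation}
Expanding $\bar w$ in a Taylor series gives
\begin{equation}
\label{series}
w=\sum_{j=3}^{d}w_j(y)-\omega\,z^d\ln z+o(|y|^d),\qquad \omega=-\Il\eta^dh_{ll}\,d\lambda,
\end{equation}
where $w_j$ is a homogeneous polynomial of degree $j$. The state enters only through the coefficient of $z^d$ in $w_d$. Call this coefficient $\E/2$. By (\ref{stress}),
\begin{align}
\label{defE}
\N_d\,\E&=\Il\eta^d\,\T\,d\lambda-\A,\\
\label{defA}
\A&=\Il\eta^d\left(X_{ll}-\N_d\,h_{ll}\ln\eta^2\right)d\lambda-\frac{2\N_d}{d!}\,\p_z^d\bar w(0).
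\end{align}
The number $\A$ is independent of the state. It vanishes for odd $d$, since $\bar w$ is even in $z$.

\subsection{An elliptic inequality}

Let $\sigma$ be the shear of either cone with respect to $\hat g$. Let ${\cal R}^{d-1}$ be its area element, normalized to one at $\lambda_0$, so that ${\cal R}=\eta(1+o(1))$. In the physical metric the area element is $\varrho^{d-1}$ with $\varrho={\cal R}/Z$, and the affine tangent is $Z^2k$. For $z>0$ the vacuum Raychaudhuri equation reads
\begin{equation}
\frac{d}{d\lambda}\left(Z^2\dot\varrho\right)=-\frac{Z^2\varrho\,|\sigma|^2}{d-1}.
\end{equation}
The quantity $Z^2\dot\varrho=Z\dot{\cal R}-{\cal R}\dot Z$ vanishes at $p$ and $q$. So the physical expansions $\vartheta=(d-1)\dot\varrho/\varrho$ of the two cones on $\Sigma$ are
\begin{equation}
\label{thetas}
\vartheta_p=-\int_{\lambda_-}^{\lambda_0}\frac{Z{\cal R}}z|\sigma|^2d\lambda,\qquad
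\vartheta_q=\int_{\lambda_0}^{\lambda_+}\frac{Z{\cal R}}z|\sigma|^2d\lambda .
\end{equation}

Following \cite{Galloway}, we also express the expansions through the graphs. For a graph $U=f(y)$, let $\nu=-N\nabla(U-f)$, $N>0$, be its unit normal in $\Sigma$, and let $\tau$ be the future unit normal of $\Sigma$. The null normal $(\tau+\nu)/N$ has $z$-component $\p_zf$. Its physical expansion is therefore
\begin{equation}
\label{quasi}
a^{ij}(y,f,\p f)\,\p_i\p_jf-\frac{d-1}z\,\p_zf+b(y,f,\p f).
\end{equation}
Here $a^{ij}$ is the inverse of the metric induced on the graph by $\hat g$, and $a^{ij}$ and $b$ are $C^1$ functions. For $f=U_p$ and $f=U_q$ this null normal equals $(1+o(1))k$. Subtracting the two expressions and using the mean value theorem, we obtain
\begin{equation}
\label{elliptic}
Lw=-(1+o(1))\Il\eta^2|\sigma|^2\,d\lambda\ \le\ 0,
\end{equation}
where the integral is along $\gamma_y$ and
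\begin{equation}
L=a^{ij}(y)\,\p_i\p_j-\frac{d-1}z\,\p_z+b^i(y)\,\p_i+b^0(y).
\end{equation}
The coefficients $b^i$ and $b^0$ are bounded. The matrix $a^{ij}$, now evaluated on $U_p$, is continuous with $a^{ij}(0)=\delta^{ij}$. Since $U_p$ is even in $z$,
\begin{equation}
\label{azz}
a^{zz}=1-N^2(\p_zU_p)^2=1+O(z^2).
\end{equation}

The source of the shear is the trace-free tidal matrix $\Psi_{ij}=\hat W_{ikjk}$, taken in a parallel transverse frame along $\gamma_y$. Write the full tidal matrix as $\pi\delta_{ij}+\Psi_{ij}$. On each half of $\gamma_y$, let $\ddot e=-\pi e$ with $e=0$ at the vertex and $e(\lambda_0)=1$. Then $e=\eta(1+o(1))$. If the null second fundamental form is $(\dot e/e)\delta_{ij}+Y_{ij}$, its Riccati equation becomes $d(e^2Y)/d\lambda=-e^2(\Psi+Y^2)$. As $\Psi\to0$ for $y\to0$, this gives
\begin{equation}
\label{shear}
\sigma(\lambda)=-\frac1{\eta^2}\int_{\lambda_\mp}^\lambda\eta^2\,\Psi\,d\lambda'+o\bigl(\sup_\lambda|\Psi|\bigr),
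\end{equation}
with $\lambda_-$ on the first half and $\lambda_+$ on the second. The connections of $\hat g$ and $\bar g$ differ by $O(z^{d-1}|\ln z|)$, and their curvatures by $O(z^{d-2}|\ln z|)$. Gronwall's inequality for the rays and frames then gives
\begin{equation}
\label{Psidiff}
\Psi=\bar\Psi+O\bigl(|y|^{d-2}\,|\ln|y||\bigr).
\end{equation}

\subsection{A minimum principle at conformal infinity}

For $r>0$ define $L_r$ by $L_r[v(ry)]=r^2(Lv)(ry)$. As $r\to0$ its coefficients tend to those of
\begin{equation}
L_0=\Delta_{\x}+\p_z^2-\frac{d-1}z\,\p_z,\qquad L_0z^j=j(j-d)z^{j-2}.
\end{equation}
Fix a small $r_0$. We call $v$ a \emph{supersolution} if it is continuous on $\{|y|\le2,\ z\ge0\}$, is non-negative at $z=0$, and is $C^2$ with $L_rv\le0$ in the interior for some $r\in[0,r_0]$. By Lemma~\ref{lem:short} and (\ref{elliptic}), positive multiples of $w(ry)$ are supersolutions.

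\begin{lemma}
\label{lem:hopf}
Let $v$ be a supersolution.
\begin{itemize}
\item[(a)] Near the origin, $v\ge-Cz^d$ for some constant $C$.
\item[(b)] If $v\ge0$ and $v\not\equiv0$, then $v\ge cz^d$ near the origin for some $c>0$.
\item[(c)] For each $c>0$ there is $\delta>0$, independent of $r$ and $v$, such that $v\ge cz^d-\delta$ on $|y|\le1$ implies $v\ge cz^d/8$ near the origin.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=1-|\x|^2$ and $s=z/\rho$. On $D=\{|\x|<1,\ 0<s<\kappa\}$ consider
\begin{equation}
\phi=z^d(1-2|\x|^2)+z^{d+1/2},\qquad \psi=s^d-s^{d+1/2}.
\end{equation}
Using (\ref{azz}), we have uniformly in $r$
\begin{align}
L_r\phi&=\tfrac12\left(d+\tfrac12\right)z^{d-3/2}+O(z^{d-1}),\nonumber\\
\rho^2L_r\psi&=-\tfrac12\left(d+\tfrac12\right)s^{d-3/2}+O(s^{d-1}),\\
L_r(1+z)&=-(d-1)/z+O(1).\nonumber
\end{align}
Choose $\kappa<1/4$ so small that the first expression is positive on $D$ and the other two are negative.

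Suppose that $v\ge c_1\phi-c_2$ on the top $s=\kappa$ of $D$, with $c_1,c_2\ge0$. The function $V=v-c_1\phi+c_2\psi/\psi(\kappa)$ satisfies $L_rV\le0$. Its lower limit is non-negative on all of $\p D$, including the rim $|\x|=1$, since $\psi\ge0$. If $V$ were negative somewhere, $V/(1+z)$ would have a negative interior minimum $-\mu$. Then $V+\mu(1+z)$ would have an interior minimum equal to zero, which is impossible because $L_r$ of this function is negative. So $V\ge0$, and hence
\begin{equation}
\label{barrier}
v\ge\left(\tfrac12c_1-Kc_2\right)z^d\qquad\text{on } D\cap\{|\x|\le\tfrac12\},\qquad K=\frac{(4/3)^d}{\psi(\kappa)} .
\end{equation}

For (a), take $c_1=0$ and $c_2=\sup|v|$. For (c), note that $\phi\le2z^d$, and take $c_1=c/2$ and $c_2=\delta=c/(8K)$. For (b), the strong minimum principle \cite[Sec.~3.2]{GT} gives $v>0$ in the interior. Since $\phi\le0$ near the rim, we can take $c_2=0$ and a small $c_1>0$.
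\end{proof}

We will also take limits $r\to0$. Suppose that $v_r\to v$ and $L_rv_r\le F+o(1)$ locally uniformly in $z>0$, with $v$ smooth and $F$ continuous. Then
\begin{equation}
\label{limit}
L_0v\le F .
\end{equation}
To see this, fix $y_0$ and put $\tilde v=v-\mu|y-y_0|^2$ with $\mu>0$. The function $v_r-\tilde v$ has local minima at points tending to $y_0$, and there $L_r\tilde v\le L_rv_r+o(1)$. Let $r\to0$ and then $\mu\to0$. The same argument works with the inequalities reversed.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conformally invariant averaged null energy condition in $d\ge3$}
\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Derivation of the CANEC}

We call $\gamma$ \emph{critical} if it is focal and, in (\ref{series}), $\omega=0$ and $w_j=0$ for all $j<d$. This is a property of the boundary metric. In $d=3$ every focal segment is critical.

\begin{theorem}
\label{thm:main}
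Let $\gamma$ be any achronal null geodesic segment of $\p M$.
\begin{itemize}
\item[(a)] If $\gamma$ is not critical, then $w\ge cz^d$ near $y=0$ for some $c>0$. There is no shortcut along $\gamma$, whatever $\langle T_{\mu\nu}\rangle$ may be.
\item[(b)] If $\gamma$ is critical, then $w=\frac12\E z^d+o(|y|^d)$. If $\E>0$, then $w\ge cz^d$ near $y=0$ for some $c>0$, and there is no shortcut along $\gamma$. If $\E<0$, there is a shortcut. If $\E=0$, there is a shortcut unless $w$ vanishes identically near $y=0$.
\end{itemize}
In particular, the no-bulk-shortcut property implies on every critical segment that
\begin{equation}
\label{CANEC}
\Il\eta^d\,\langle T_{\mu\nu}\rangle\,l^\mu l^\nu\,d\lambda\ \ge\ \A,
\end{equation}
where $\A$ is given by (\ref{defA}) and is zero for odd $d$.
\end{theorem}

\begin{proof}
(a) Suppose first that $\gamma$ is not focal. Let $\eta_q$ solve the differential equation (\ref{eta}) with $\eta_q(\lambda_+)=0$ and $\eta_q(\lambda_0)=1$. The $z$-components of the two null normals are $\p_zU_p$ and $\p_zU_q$. Constancy of the Wronskian therefore gives
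\begin{equation}
\p_z^2w(0)=\dot\eta(\lambda_0)-\dot\eta_q(\lambda_0)=-\eta(\lambda_+)\dot\eta_q(\lambda_+)>0 .
\end{equation}
As $w$ is $C^2$ and even in $z$, we get $w\ge w(\x,0)+cz^2\ge cz^d$.

Now let $\gamma$ be focal but not critical. If some $w_j$ with $j<d$ is non-zero, take the lowest one and set $w_*=w_j$ and $\mu_r=r^{-j}$. Otherwise set $w_*=\omega z^d$ and $\mu_r=r^{-d}/|\ln r|$. In both cases $\mu_rw(ry)\to w_*\not\equiv0$ uniformly on bounded sets, and $\mu_rr^d\to0$.

Lemma~\ref{lem:hopf}(a) gives $w\ge-Cz^d$, so $w_*\ge0$. Eq.~(\ref{limit}) gives $L_0w_*\le0$. By Lemma~\ref{lem:hopf}(b) and homogeneity,
\begin{equation}
\label{leadpos}
w_*\ge cz^d\qquad\text{for } |y|\le1
\end{equation}
with $c>0$. Lemma~\ref{lem:hopf}(c), applied to $\mu_rw(ry)$ for one sufficiently small $r$, gives the bound on $w$. Lemma~\ref{lem:short} then excludes shortcuts.

(b) Here $r^{-d}w(ry)\to w_d$. As before, $L_0w_d\le0$ and $w_d\ge-Cz^d$. Let $c_0$ be the infimum of $w_d/z^d$ over $z>0$. Then $w_d-c_0z^d$ is a non-negative supersolution. If it were not identically zero, Lemma~\ref{lem:hopf}(b) and homogeneity would give $w_d\ge(c_0+c)z^d$ everywhere, contrary to the definition of $c_0$. Hence $w_d=\frac12\E z^d$.

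If $\E>0$, apply Lemma~\ref{lem:hopf}(c) to $r^{-d}w(ry)$. If $\E<0$, then $w(\bm0,z)<0$ for small $z$. If $\E=0$ and there is no shortcut, then $w\ge0$ near the origin while $w(\bm0,z)=o(z^d)$. By Lemma~\ref{lem:hopf}(b), $w$ vanishes identically there.
\end{proof}

Eq.~(\ref{leadpos}) answers question (ii). If boundary curvature contributes to the time delay at lower order than the stress-energy tensor, its leading contribution is positive.

\subsection{Focusing conditions}

Criticality can be tested without computing $w$. Label the null geodesics leaving $p$ by their angle $\alpha$ to $\gamma$, and follow them over the length of $\gamma$. Angles and distances refer to any auxiliary Riemannian metric, so $\alpha$ is comparable to $|y|$.

\begin{theorem}
\label{thm:crit}
A focal achronal segment is critical if and only if both of the following hold.
\begin{itemize}
\item[(F1)] The null geodesics of $\p M$ from $p$ pass within distance $O(\alpha^d)$ of $q$.
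\item[(F2)] Along the null geodesics of $\bar g$ from $p$, the trace-free tidal matrix is $O(\alpha^{\lfloor d/2\rfloor})$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with three observations.

First, a null geodesic near $\gamma$ is specified by its point $(U,y)$ on $\Sigma$ and by the slope $\p U/\p y$ of the plane in $\Sigma$ orthogonal to it. In these coordinates the rays through $p$ and $q$ form the graphs of $(U_p,\p U_p)$ and $(U_q,\p U_q)$. So the ray from $p$ with label $y$ misses $q$ by a distance comparable to $|w|+|\p w|$. Thus (F1) is equivalent to $w_j(\x,0)=0$ for all $j\le d$. Also, if $\bar w=O(|y|^j)$, the continuation of the $\bar g$-ray from $p$ differs from the second half of $\bar\gamma_y$ by $O(|y|^{j-1})$.

Second, let $j\le d$ and suppose that $w_i=0$ for $i<j$. Suppose also that $Lw=-S+o(|y|^{j-2})$, where $S$ is a homogeneous polynomial of degree $j-2$, possibly zero. Then
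\begin{equation}
\label{leading}
L_0w_j=-S+\delta_{jd}\,d\,\omega\,z^{d-2}.
\end{equation}
For $j<d$ this is (\ref{limit}) and its reverse, applied to $r^{-j}w(ry)$. For $j=d$ apply them to $r^{-d}w(ry)+\omega z^d\ln r$, which tends to $w_d-\omega z^d\ln z$. Here one uses $L_rz^d=O(r)$ and $L_0(z^d\ln z)=d\,z^{d-2}$.

Third, let $m\le\infty$ be the lowest order in $y$ at which the Taylor series of $\bar\Psi$ along $\bar\gamma_y$ is non-zero. If $2m\le d-2$, then (\ref{elliptic}), (\ref{shear}) and (\ref{Psidiff}) give $Lw=-S+o(|y|^{2m})$ with $S\not\equiv0$ of degree $2m$. Otherwise $m\ge\lfloor d/2\rfloor$, and they give $Lw=o(|y|^{d-2})$.

Now let $\gamma$ be critical. Theorem~\ref{thm:main}(b) gives (F1), and it gives $L_0w_j=0$ for all $j\le d$. If $2m\le d-2$, this contradicts (\ref{leading}) with $j=2m+2$. So $m\ge\lfloor d/2\rfloor$. Since $\bar w=O(|y|^d)$, the first observation yields (F2).

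Conversely, assume (F1) and (F2), and suppose that $\gamma$ is not critical. Let $j<d$ be the lowest degree with $w_j\ne0$, or $j=d$ if there is none. The first observation gives $m\ge\min(\lfloor d/2\rfloor,j-1)$. Hence $2m>j-2$, and (\ref{leading}) holds with $S=0$. By (F1), $w_j$ is divisible by $z$. If its lowest term in $z$ were $z^iv(\x)$ with $0<i<d$, then $L_0w_j$ would begin with $i(i-d)z^{i-2}v(\x)$, which (\ref{leading}) forbids. So $j=d$ and $w_d$ is a multiple of $z^d$. Then (\ref{leading}) gives $\omega=0$, a contradiction.
\end{proof}

\subsection{Conformal invariance}

Under $g\to\Omega^2g$ we have
\begin{equation}
l^\mu\to\Omega^{-2}l^\mu,\qquad d\lambda\to\Omega^2d\lambda,\qquad \eta\to\Omega\eta,\qquad z\to\Omega z\,(1+o(1)).
\end{equation}
Condition (F1) is unchanged. By the estimate (\ref{Psidiff}), condition (F2) says that the tidal part of the Weyl tensor of $\hat g$ is $o(\alpha^{(d-2)/2})$ on the cone of $p$. This depends only on the conformal class of the bulk. So criticality is independent of the conformal frame and of $\Sigma$.

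Let $\gamma$ be critical, and let ${\sf p}_y$ be the point $(U_p(y),y)$ of $\Sigma$. Since $\p_Uu_q=1+o(1)$, we have $u_q({\sf p}_y)=w(y)(1+o(1))$. Thus
\begin{equation}
\label{Einv}
\frac{\E}2=\lim\frac{u_q({\sf p}_y)}{(z/\eta(\lambda_0))^d},\qquad z\to0,\quad |\x|=O(z).
\end{equation}
This formula extends $\E$, and with it $\A$, to any normalization of $\eta$.

Take a second slice $\Sigma'$ at $\lambda_0'>\lambda_0$, possibly constructed in another conformal frame. The functions $u_p$ and $u_q$ serve for both frames, because $l_\mu$ is invariant. From ${\sf p}_y$, follow the null generator of the level set of $u_q$ until it meets $\Sigma'$, at a point with label $y'$. That point is in the causal future of $p$, so $U\ge U'_p(y')$ there. Hence $u_q({\sf p}'_{y'})\le u_q({\sf p}_y)$. To leading order $z/\eta$ is constant along the generator and independent of the frame. Eq.~(\ref{Einv}) now gives $\E'\le\E$. The time-reversed argument, using $-u_p$ on the cone of $q$, gives $\E\le\E'$. Two slices at the same $\lambda_0$ can be compared with a third.

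We conclude that the difference of the two sides of (\ref{CANEC}) is conformally invariant in every dimension, and that $\A$ does not depend on the slice.

\subsection{The case of equality}

\begin{theorem}
\label{thm:rigid}
Assume the no-bulk-shortcut property, and suppose that equality holds in (\ref{CANEC}) on one critical segment $\gamma$.
\begin{itemize}
\item[(a)] Near $\gamma$ the bulk light cones of $p$ and $q$ coincide and have no shear or physical expansion. The nearby boundary rays from $p$ all reach $q$, without shear.
\item[(b)] At every point of $\gamma$, we have $\T=0$ if $d$ is odd, and $h_{ll}=0$ if $d$ is even.
\item[(c)] If $\p M$ is globally hyperbolic, every future boundary ray from $p$ reaches $q$, saturates (\ref{CANEC}), and satisfies (a) and (b).
\end{itemize}
\end{theorem}

\begin{proof}
(a) Theorem~\ref{thm:main}(b) gives $w\equiv0$ near $y=0$. The cones have the same section, and hence the same generators. By (\ref{elliptic}), $\sigma=0$ for $z>0$, and by continuity also for $z=0$. The Raychaudhuri equation then gives $\dot\varrho=0$.

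(b) Since $\sigma=0$, the Riccati equation gives $\Psi=0$. The leading difference between the curvatures of $\hat g$ and $\bar g$ is $\delta\hat R_{z\mu z\nu}=-\frac12\p_z^2\delta g_{\mu\nu}$. Taking the trace-free part along the ray $y=(\bm0,z)$, we find
\begin{equation}
0=\bar\Psi_{zz}-\frac{d-2}{2(d-1)}\,\p_Z^2\left[Z^d\left(g_{(d)ll}+h_{ll}\ln Z^2\right)\right]_{Z=z\eta}+o(z^{d-2}).
\end{equation}
The function $\bar\Psi_{zz}$ is smooth and even in $z$. For odd $d$ it has no $z^{d-2}$ term, so $g_{(d)ll}=0$. For even $d$ it has no logarithm, so $h_{ll}=0$.

(c) Let ${\cal O}\subset S^{d-2}$ be the set of boundary null directions at $p$ whose ray reaches $q$ with the two bulk cones coinciding near it. Every ray from $p$ to $q$ is achronal, since $q\notin I^+(p)$. By Theorem~\ref{thm:main}, the rays in ${\cal O}$ are critical and have $\E=0$. The set ${\cal O}$ is open and non-empty.

By global hyperbolicity, a limit of rays from $p$ to $q$ is again such a ray. For a limit of rays in ${\cal O}$, the function $w$ vanishes in neighborhoods of points $(\x_i,0)\to0$. The bound $w\ge cz^d$ therefore fails. As there is no shortcut, Theorem~\ref{thm:main} leaves only $w\equiv0$ near the origin. So ${\cal O}$ is closed, and it is all of the connected sphere.
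\end{proof}

Thus in odd dimensions positive and negative null energy can never cancel exactly. If $\T\ne0$ anywhere on a critical segment, its weighted average is strictly positive.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fourth-order time delay}
\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{$d=4$ and $d=5$ CANEC}
\label{sec:5.1}

Let $d\ge4$ and let $\gamma$ be focal. The polynomial $w_3$ is even in $z$, so it vanishes on the $z$-axis. By (\ref{leadpos}) it must vanish identically. The first possible term in $w$ is therefore of fourth order, and $w_4(\x,0)\ge0$.

We need $\Psi$ to first order in $y$. On boundary rays, (\ref{curv}) gives $\Psi_{AB}=W_{AkBk}$ and $\Psi_{zA}=\Psi_{zz}=0$. By reflection symmetry, the only term linear in $z$ is in $\Psi_{zA}$. Define
\begin{equation}
C_\mu=l^\nu l^\rho(\nabla_\mu P_{\nu\rho}-\nabla_\nu P_{\mu\rho}).
\end{equation}
On the ray $y=(\bm0,z)$, to first order, $k=l+z\dot\eta\,\p_z$ and the transverse frame is $e_A$, $\p_z+z\dot\eta\,n$. The Codazzi equation gives $\hat R_{zlAl}=z\eta\,C_A$, and (\ref{curv}) gives $\hat R_{nlAl}+\hat R_{zlAz}=W_{nlAl}$. Hence
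\begin{equation}
\label{defF}
\Psi_{zA}=zF_A+o(|y|),\qquad F_A=\eta\,C_A+\dot\eta\,W_{nlAl}.
\end{equation}
By (\ref{shear}), the shear at first order is
\begin{equation}
\sigma_{AB}=s_{ABC}\,x^C,\qquad \sigma_{zA}=\beta_Az,\qquad\sigma_{zz}=0,\qquad
\beta_A=-\frac1{\eta^2}\int_{\lambda_\mp}^\lambda\eta^2F_A\,d\lambda',
\end{equation}
where $s_{ABC}$ is the transverse gradient of the shear of the boundary cones. So $Lw=-S+o(|y|^2)$, with
\begin{equation}
S=\Il\eta^2\left(s_{ABC}s_{ABD}\,x^Cx^D+2|\beta|^2z^2\right)d\lambda .
\end{equation}

Write $w_4=w_4(\x,0)+z^2v(\x)+{\cal I}_4z^4$. The $z^0$ and $z^2$ terms of (\ref{leading}) are
\begin{align}
2(d-2)\,v&=\Delta_{\x}w_4(\x,0)+S(\x,0),\nonumber\\
4(d-4)\,{\cal I}_4+4\delta_{4d}\,\omega&=\Delta_{\x}v+2\Il\eta^2|\beta|^2d\lambda .
\end{align}
Eliminating $v$, we obtain
\begin{equation}
\label{I4}
{\cal I}_4=\frac{{\cal Q}}{8(d-2)(d-4)}\quad(d\ge5),\qquad \omega=\frac{\cal Q}{16}\quad(d=4),
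\end{equation}
where
\begin{equation}
\label{Q}
{\cal Q}=\Delta_{\x}^2w_4(\x,0)+2\Il\eta^2|s|^2d\lambda+4(d-2)\Il\eta^2|\beta|^2d\lambda .
\end{equation}
The first term is a positive multiple of the mean of $w_4(\x,0)$ over the unit sphere. Thus all three terms are non-negative.

For $d\ge5$, the delay at depth $\epsilon$ is $w(\bm0,\epsilon)={\cal I}_4\epsilon^4+o(\epsilon^4)$. This is the order whose sign was left open in \cite{IIM1}. By (\ref{leadpos}) and (\ref{I4}), a focal segment in $d=4$ or $d=5$ is critical exactly when ${\cal Q}=0$. That is, the boundary rays miss $q$ by $O(\alpha^4)$, their shear is $O(\alpha^2)$, and $F_A=0$.

\subsection{Spherically symmetric universes}

Let $g=g_2+r^2d\Omega_{d-2}^2$, where the two-dimensional metric $g_2$ and the radius $r$ may depend on time. Let $\gamma$ be an achronal radial ray from one regular pole to the other. It is focal, with $\eta\propto r$. The boundary cone refocuses exactly and has no shear, and $F_A=0$ by rotational symmetry. So $\gamma$ is critical for $d\le5$. This recovers the CANEC of \cite{IIM1} and extends it to time-dependent universes.

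The situation changes at $d=6$. Between the poles, use the frame $r^{-2}g$. It is the product of a unit sphere with a surface of Gauss curvature $K$. In this frame $\eta=1$, the affine parameter $\tilde\lambda$ covers the real line, and
\begin{equation}
B_{ll}=-\frac1{d-1}\frac{d^2K}{d\tilde\lambda^2},\qquad W_{nlnl}=-\frac{d-3}{d-1}(K+1)
\end{equation}
for radial $n$. The second quantity determines the Weyl tensor. It is $r^2$ times its value in the original frame, so $K\to-1$ at both poles. Consequently $B_{ll}=0$ along $\gamma$ only if the Weyl tensor vanishes along $\gamma$.

For $d\ge5$, the Einstein equations and (\ref{coeffs}) give
\begin{equation}
\hat W_{z\mu z\nu}=\left(-\frac12\p_z^2\hat g+\frac{\p_z\hat g}{2z}+\frac14\,\p_z\hat g\,\hat g^{-1}\p_z\hat g\right)_{\mu\nu}=\frac{z^2B_{\mu\nu}}{d-4}+o(z^2).
\end{equation}
Since $\dot\eta=0$ in the product frame, $\Psi_{zz}=z^2B_{ll}/(d-4)+o(z^2)$ on the rays with $\x=\bm0$. For $d\ge6$, (F2) therefore requires $B_{ll}=0$. In a static universe $\gamma$ passes through every radial position. Hence, for $d\ge6$, the pole-to-pole ray of a static spherical universe is critical only if the universe is conformally flat.

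In $d=4$, Theorem~\ref{thm:rigid}(b) shows that equality in (\ref{CANEC}) requires $B_{ll}=0$. So the bound is strict on every static spherical universe that is not conformally flat. The saturation found at linear order in \cite{IIM2} cannot persist at finite deformation. This is consistent with (\ref{elliptic}), whose source is quadratic in the shear.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Violation of the CANEC in $d\ge4$ plane-fronted waves}
\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:main}(a) concerns curves near $\gamma$. It leaves open whether causality in the whole bulk could still imply a CANEC on non-critical segments. In general it does not.

\begin{theorem}
\label{thm:counter}
For each $d\ge4$ there is a family of smooth, null geodesically complete vacuum bulks $M_a$, $0<a\le1$, each with the no-bulk-shortcut property, such that the following holds. The boundaries contain a focal achronal segment $\gamma$, any two of the boundary metrics agree in a neighborhood of $\gamma$, and
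$\int_\gamma\eta^d\,\T\,d\lambda\to-\infty$ as $a\to0$.
\end{theorem}

\begin{proof}
The Siklos metric
\begin{equation}
ds^2=\frac{dz^2+d\x^2-2\,du\,dv+H(\x,z)\,dv^2}{z^2}
\end{equation}
solves the vacuum equations if and only if $L_0H=0$ \cite{Siklos,CG}. Put $j=2\lfloor d/2\rfloor\ge4$. Let $\chi\ge0$ be a smooth non-increasing function on $[0,\infty)$ with compact support and $\chi=1$ near zero. Choose the boundary profile
\begin{equation}
H_0=-|\x|^2+\varphi_a,\qquad \varphi_a(\x)=|\x|^j\chi(|\x|/a).
\end{equation}
Let $d\mu=c_d(1+|\bm\xi|^2)^{1-d}d^{d-2}\xi$ be normalized to a probability measure. Its mean is zero. A beta integral gives $\int|\bm\xi|^2d\mu=1$. Define
\begin{equation}
\label{poisson}
H(\x,z)=\int H_0(\x+z\bm\xi)\,d\mu=-|y|^2+c_d\int\frac{z^d\,\varphi_a(\x')\,d^{d-2}x'}{(z^2+|\x-\x'|^2)^{d-1}} .
\end{equation}
The kernel is the standard Poisson kernel of $L_0$ (compare \cite{CS}), and $L_0|y|^2=0$, so $L_0H=0$. In Fourier space the kernel is a multiple of $(|\bm k|z)^{d/2}K_{d/2}(|\bm k|z)$, which gives the expansion (\ref{FG}).

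Along a null geodesic on which $v$ varies, $|dy/dv|^2-H$ is conserved. Thus $y$ and $dy/dv$ are bounded, and the physical affine parameter $\int dv/z^2$ diverges in both directions. The remaining null geodesics are the complete orbits of $\p_u$. So the bulk is null complete.

Next we exclude shortcuts. Along a future timelike curve $v$ increases strictly. A path $y(v)$ lifts to a timelike curve with total increment $\Delta u$ if and only if
\begin{equation}
2\Delta u>{\cal S}[y]:=\int\left(\left|\frac{dy}{dv}\right|^2+H(y)\right)dv .
\end{equation}
Given a path $(\x(v),z(v))$ with $z=0$ at both ends, form the boundary paths $\x_{\bm\xi}(v)=\x(v)+z(v)\bm\xi$. They have the same endpoints. By (\ref{poisson}) and the first two moments of $\mu$,
\begin{equation}
{\cal S}[y]=\int{\cal S}[\x_{\bm\xi}]\,d\mu(\bm\xi).
\end{equation}
The bulk travel time is an average of boundary travel times, so some boundary path is at least as fast. Any two boundary points joined by a timelike curve in the bulk are therefore joined by one in the boundary.

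Let $\gamma$ be the boundary geodesic $u=0$, $\x=\bm0$, $0\le v\le\pi$. On it $P_{ll}=1$, so $\eta=\sin v$ and $\gamma$ is focal. A boundary path with $\x(0)=\x(\pi)=\bm0$ has ${\cal S}\ge0$, by Wirtinger's inequality and $\varphi_a\ge0$. So $\gamma$ is achronal.

Finally, $\varphi_1-\varphi_a$ vanishes near $\x=\bm0$. The local term $X_{ll}$ on $\gamma$ is thus independent of $a$, and (\ref{poisson}) gives, at every point of $\gamma$,
\begin{equation}
\T_a=\T_1-\N_d\,c_d\,|S^{d-3}|\int_0^\infty\rho^{\,j-d-1}\left[\chi(\rho)-\chi(\rho/a)\right]d\rho .
\end{equation}
As $a\to0$ the integral grows like $1/a$ for odd $d$ and like $\ln(1/a)$ for even $d$.
\end{proof}

So no lower bound that depends only on the boundary geometry along $\gamma$ can hold for all focal achronal segments. In these examples $\bar\Psi=O(\alpha^{j-2})$, so (F2) holds, while the rays miss $q$ by $O(\alpha^{j-1})$. For even $d$ this is one power short of (F1). For odd $d$ it is two powers short, and the intermediate case is equivalent to (F1) because $w(\x,0)\ge0$. The order in (F1) is therefore optimal. Taking instead an even $j>d$ gives critical segments, in every dimension, near which the boundary is not conformally flat.

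%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
\label{sec:7}
%%%%%%%%%%%%%%%%%%%%%%%%

For an arbitrary boundary metric in $d\ge3$, we have found a necessary and sufficient condition for the absence of shortcuts along an achronal null segment. If the segment is focal and satisfies (F1) and (F2), the condition is that the CANEC (\ref{CANEC}) hold strictly or that the two bulk light cones coincide near the segment. On every other segment there is no condition. The reason is that achronality on the boundary and focusing in the bulk make the time delay a supersolution of an elliptic equation, so that it cannot be negative below order $z^d$. The cancellations found in \cite{IIM1,IIM2} occur because spherical symmetry sets each term of (\ref{Q}) to zero.

Our arguments assume classical Einstein gravity with vacuum near the boundary. The sufficiency statement is local, so it does not decide whether a given boundary metric has a complete bulk free of shortcuts. The boundaries in Sec.~\ref{sec:6} are not globally hyperbolic, and we have not shown that the CANEC can be violated on every non-critical segment. It would be interesting to find a closed formula for $\A$ in even $d\ge6$, and to learn whether (\ref{CANEC}) and its rigidity hold in conformal field theories without a gravity dual.

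\appendix
%%%%%%%%%%%%%%%%%%%%%%%%
\section{$d=4$ anomaly term}
%%%%%%%%%%%%%%%%%%%%%%%%

We evaluate (\ref{defA}) on a critical segment in $d=4$. Here $\bar g=dz^2+g-z^2P$, and $F_A=0$ by Sec.~\ref{sec:5.1}. By reflection symmetry, the rays of $\bar g$ with label $y=(\bm0,\epsilon)$ have the form
\begin{equation}
Z=\epsilon\eta+\epsilon^3Z_3+O(\epsilon^5),\qquad x=\exp_\gamma\zeta,\qquad \zeta=\epsilon^2\xi+O(\epsilon^4).
\end{equation}
The field $\zeta$ vanishes at $\lambda_\pm$. At $\lambda_0$ it jumps by $-\bar w\,\p_U+O(\epsilon^6)$, so $\xi$ is continuous. We use
\begin{equation}
g(\dot x,\dot x)=2\,l\cdot\dot\zeta+\dot\zeta\cdot\dot\zeta-R_{\zeta l\zeta l}+O(\epsilon^6).
\end{equation}
At order $\epsilon^2$ the null condition gives $l\cdot\xi=-\frac12\eta\dot\eta$. Now integrate the null condition over both halves. The term $2\,l\cdot\dot\zeta$ contributes $-2\bar w$. The terms containing $Z_3$ drop out by (\ref{eta}), since $Z_3$ vanishes at $\lambda_\pm$ and $\lambda_0$. What remains is
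\begin{equation}
\label{action4}
\frac{2}{4!}\p_z^4\bar w(0)=\Il\left[\dot\xi\cdot\dot\xi-R_{\xi l\xi l}-\eta^2(\nabla_\xi P)_{ll}-2\eta^2P(l,\dot\xi)\right]d\lambda .
\end{equation}

Put $V_\mu=P_{\mu\nu}l^\nu$. Then
\begin{equation}
R_{\xi l\xi l}=W_{\xi l\xi l}+P_{ll}\,\xi\cdot\xi-2(l\cdot\xi)(V\cdot\xi),\qquad (\nabla_\xi P)_{ll}=\dot V\cdot\xi+C_\xi .
\end{equation}
Up to the derivative of $(\dot\eta/\eta)\,\xi\cdot\xi-\eta^2V\cdot\xi$, which integrates to zero, the integrand of (\ref{action4}) is
\begin{equation}
Y\cdot Y-\frac14\eta^4\,V\cdot V-W_{\xi l\xi l}-\eta^2C_\xi,\qquad Y=\dot\xi-\frac{\dot\eta}\eta\,\xi-\frac12\eta^2V .
\end{equation}
Eq.~(\ref{eta}) gives $l\cdot Y=0$, so $Y\cdot Y=Y_AY_A$. Modulo $l$ we have $\xi=\frac12\eta\dot\eta\,n+\xi^Ae_A$. By Lemma~\ref{lem:eta} and (\ref{defF}),
\begin{equation}
W_{\xi l\xi l}+\eta^2C_\xi=\frac14\eta^2\dot\eta^2W_{nlnl}+\frac12\eta^3\dot\eta\,C_n+\eta\,\xi^AF_A ,
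\end{equation}
and the last term is zero. The rays are geodesics, so (\ref{action4}) is stationary in $\xi^A$ on each half. This says that $\eta Y_A$ is constant there. It vanishes at $\lambda_\pm$, so $Y_A=0$.

In the scheme of \cite{deHaro}, $X_{ll}=\N_4\left(\frac14P^\mu{}_\mu P_{ll}-\frac12V\cdot V\right)$. With $h=B/8$, Eqs.~(\ref{defA}) and (\ref{CANEC}) become
\begin{align}
\label{CANEC4}
\Il\eta^4\,\T\,d\lambda\ \ge\ \frac{\N_4}4\Il\Big[&\eta^4\left(P^\mu{}_\mu P_{ll}-P_{l\mu}P^\mu{}_l-B_{ll}\ln\eta\right)\nonumber\\
&+\eta^2\dot\eta^2\,W_{nlnl}+2\eta^3\dot\eta\,C_n\Big]d\lambda .
\end{align}
The right-hand side does not depend on the choice of $n$, since $F_A=0$. The normalization of $\eta$ inside the logarithm is irrelevant, since $\omega=0$.

For a spherically symmetric boundary take $\eta=r$ and $n$ radial. Put ${\cal W}=W_{nlnl}$ and $\mu=(1-\nabla r\cdot\nabla r)/r^2$. Then
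\begin{gather}
C_n=-\frac1{r^3}\frac{d(r^3{\cal W})}{d\lambda},\qquad
B_{ll}=\frac1{r^4}\frac d{d\lambda}\left(r^2\frac{d(r^2{\cal W})}{d\lambda}\right),\nonumber\\
P^\mu{}_\mu P_{ll}-P_{l\mu}P^\mu{}_l=(\mu+{\cal W})P_{ll}.
\end{gather}
After integration by parts all terms containing ${\cal W}$ cancel, and (\ref{CANEC4}) reduces to
\begin{equation}
\Il r^4\,\T\,d\lambda\ \ge\ \frac{\N_4}8\Il r^4\mu\,R_{ll}\,d\lambda .
\end{equation}
Eq.~(4.17) of \cite{IIM2} reduces to the same inequality. On the Einstein static universe, with $\N_4=\mu=R_{ll}=1$, we recover the bound $\frac18\int\eta^4d\lambda$ of \cite{IIM1}.

\end{document}
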